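# Cyclic quartic $p$-rational fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\equiv 3 \pmod 4$ be a prime. We prove that there are infinitely many real cyclic quartic fields which are $p$-rational, and infinitely many cyclic quartic fields of either signature with class number prime to $p$. More precisely, a $p$-rational real quadratic field which lies in one cyclic quartic field lies in infinitely many $p$-rational ones.

## Introduction

Let $p$ be an odd prime. A number field is *$p$-rational* if the Galois group of its maximal pro-$p$ extension unramified outside $p$ is a free pro-$p$ group. Hartung [Ha] proved that infinitely many imaginary quadratic fields have class number prime to $p$, and Kohnen and Ono [KO] made this quantitative. Ono [On] and Byeon [By] proved that infinitely many real quadratic fields are $p$-rational.

Greenberg [Gr] used $p$-rational abelian fields to construct Galois representations with open image. Barbulescu and Ray [BR] then asked for which finite groups $G$ the following statement holds.

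> $\mathrm{GC}_\infty(G,p)$: there are infinitely many $p$-rational Galois extensions of $\mathbf Q$ with group $G$.

To our knowledge, if $p\ge5$ and $|G|$ is prime to $p$, the only known case is $G=\mathbf Z/2$. The constructions of Benmerieme and Movahhedi [BM] and of Koperecz [Ko] give biquadratic and triquadratic examples. They rely on the class numbers being smaller than $p$, and give finitely many fields for each $p$. The quadratic extensions of a totally real field obtained by Naito's method [Na] need not be Galois over $\mathbf Q$.

In this article we settle the case $G=\mathbf Z/4$ for every $p\equiv3\pmod 4$. We do not settle the general problem; see Remark 0.4.

### 0.1. Cyclic quartic fields

**Theorem 0.1.** *Let $p\equiv3\pmod4$, and let $F$ be a $p$-rational real quadratic field contained in some cyclic quartic field. The number of real $p$-rational cyclic quartic fields of conductor $\le X$ containing $F$ is $\gg \sqrt X/\log X$ as $X\to\infty$.*

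Both hypotheses on $F$ are necessary, since a subfield of a real $p$-rational abelian field of degree prime to $p$ is $p$-rational (Lemma 3.1).

**Theorem 0.2.** *Let $p\equiv3\pmod4$.*

(i) *There are $\gg\sqrt X/\log X$ real $p$-rational cyclic quartic fields of conductor $\le X$. In the cyclotomic $\mathbf Z_p$-extension of such a field, every layer is $p$-rational and has class number prime to $p$. In particular, $\mathrm{GC}_\infty(\mathbf Z/4p^a,p)$ holds for all $a\ge0$.*

(ii) *There are $\gg\sqrt X/\log X$ imaginary cyclic quartic fields of conductor $\le X$ with class number prime to $p$.*

The lower bound has the same order as that of [KO] for quadratic fields.

### 0.2. Quadratic twists

Fix a prime $\mathfrak p$ of $\overline{\mathbf Q}\subset\mathbf C$ above $p$. For $n\ge1$, let $\psi_n$ be the character of $\mathbf Q(\sqrt n)$. Both theorems are deduced from the next one, in which $p$ is any odd prime.

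**Theorem 0.3.** *Let $k\ge2$. Let $\chi$ be a Dirichlet character of order divisible by $4$ and conductor prime to $p$, with $\chi(-1)=(-1)^k$. Suppose that $L(1-2k,\chi^2)$ is a $\mathfrak p$-unit. Then $L(1-k,\chi\psi_D)$ is a $\mathfrak p$-unit for $\gg\sqrt X/\log X$ fundamental discriminants $0<D\le X$.*

The numbers $L(1-k,\chi\psi_D)$ occur in the Fourier coefficients of an Eisenstein series of weight $k+\frac12$, due to Cohen [Ch] and Shimura [S2]. Its value at the cusp $0$ is $L(1-2k,\chi^2)$, up to a unit. Following Kohnen and Ono, we compare the images of this series under $U_\ell$ and $V_\ell$ and apply Sturm's bound. (See Bruinier [Br] for a related general result on forms of half-integral weight.)

In [On] and [By], this argument starts from one discriminant already known to have the required property. Here we evaluate at the cusp $0$ instead. When $\chi$ is quartic and $k=p-1$, the value there is a unit exactly when the quadratic field cut out by $\chi^2$ is $p$-rational.

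**Remark 0.4.** A cyclic quartic field has two quartic characters $\xi$ and $\bar\xi$, and both must be controlled. If $p\equiv3\pmod4$, then $p$ is inert in $\mathbf Q(i)$ and the two conditions are equivalent. If $p\equiv1\pmod4$, Theorem 0.3 controls only one of them. That case, like the case $G=(\mathbf Z/2)^2$, calls for two forms to be nonzero modulo $\mathfrak p$ at the same index, which we cannot prove. The method says nothing about groups of odd order.

### 0.3. Plan

Chapter 1 contains the computations on the Eisenstein series. Theorem 0.3 is proved in Chapter 2, and Theorems 0.1 and 0.2 in Chapter 3.

## 1. An Eisenstein series of half-integral weight

### 1.1. Notation

- A product of Dirichlet characters means the associated primitive character.
- "Unit" and "integral" refer to $\mathfrak p$. We write $x\sim y$ if $x$ is $y$ times an algebraic number which is a unit.
- We put $e(z)=e^{2\pi iz}$ and $q=e(z)$. Powers of complex numbers are principal values.
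- For $d$ odd and positive, $\varepsilon_d$ is $1$ or $i$ according as $d\equiv1$ or $3\pmod 4$.
- $\omega$ is the Teichmüller character.

We shall use the following facts on $p$-adic $L$-functions [Wa, Theorems 5.11 and 5.12]. Let $\xi\neq1$ be an even character whose conductor is not divisible by $p^2$. Then $L_p(j,\xi)$ is integral for $j\in\mathbf Z$, its class modulo $\mathfrak p$ does not depend on $j$, and
$$L_p(1-j,\xi)=\bigl(1-\xi\omega^{-j}(p)\,p^{j-1}\bigr)L(1-j,\xi\omega^{-j})\qquad(j\ge1).\tag{1.1}$$

In Chapters 1 and 2, $k$ and $\chi$ are as in Theorem 0.3. We write $m$ for the conductor of $\chi$ and put
$$s=k+\tfrac12,\qquad \xi_n=\chi\psi_n.$$

Replacing $\chi$ by a fixed twist $\chi\psi_n$ with $p\nmid n$ changes neither the hypotheses nor the conclusion of Theorem 0.3. So we may assume:

- every odd prime dividing $m$ divides the conductor of $\chi^2$;
- if $\chi^2$ has odd conductor, then $8\nmid m$.

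**Lemma 1.2.** *There is an odd class $r$ modulo $8$ such that $\zeta:=\xi_n(2)$ is the same for all $n\equiv r\pmod 8$, satisfies $\zeta^2=\chi^2(2)$, and makes $u:=1+\bar\zeta\,2^{-k}$ a unit.*

*Proof.* For odd $n$, the local component of $\xi_n$ at $2$ depends only on $n$ modulo $8$. If $\chi^2$ is ramified at $2$, so is $\xi_n$. Then $\zeta=0$ and any $r$ will do.

Otherwise the $2$-part of $\chi$ is $1$ or $\left(\frac{-4}{\cdot}\right)$. Choose $r$ modulo $4$ so that $\xi_n$ is unramified at $2$; then $\zeta^2=\chi^2(2)$. Replacing $r$ by $5r$ changes $\zeta$ into $-\zeta$. The two resulting values of $u$ are integral and add up to $2$, so one of them is a unit. ∎

We fix $r$, $\zeta$ and $u$ as in the lemma.

### 1.2. Fourier expansion

Let $N=4m^2$, and put
$$G(z)=\sum_{\substack{d\ge1\\(d,N)=1}}\ \sum_{b\in\mathbf Z}\bar\chi(d)\,\varepsilon_d\left(\frac{-b}{d}\right)(dz+b)^{-s}.\tag{1.3}$$
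The series converges absolutely because $s>2$.

**Lemma 1.4.** *$G$ is a holomorphic modular form of weight $s$ on $\Gamma_0(N)$, with a character.*

*Proof.* Let $j(\gamma,z)=\left(\frac cd\right)\varepsilon_d^{-1}(cz+d)^{1/2}$ be the automorphy factor of [S1]. The character $\eta=\bar\chi\cdot\left(\frac{-4}{\cdot}\right)^k$, viewed modulo $N$, is even. So we have the holomorphic Eisenstein series
$$E(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\eta(d)\,j(\gamma,z)^{-2k-1}
=\sum_{\substack{d\ge1\\(d,N)=1}}\ \sum_{c\in N\mathbf Z}\bar\chi(d)\,\varepsilon_d\left(\frac cd\right)(cz+d)^{-s}.$$
Put $c=-Nb$. Since $N$ is a square, we get $G(z)=z^{-s}E(-1/Nz)$, and the lemma follows from [S1, Proposition 1.4]. ∎

For a prime $\ell\nmid N$ and $a\geq0$, put
$$t_\ell=\bar\chi(\ell)\ell^{-k},\qquad P_{\ell,a}=\sum_{j=0}^a(\ell t_\ell^2)^j,\qquad P_{\ell,-1}=0.$$
For $n\ge1$, with $a=\lfloor v_\ell(n)/2\rfloor$, put
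$$\beta_\ell(n)=P_{\ell,a}-\psi_n(\ell)\,t_\ell P_{\ell,a-1}.$$
Thus $\beta_\ell(n)=1$ unless $\ell^2\mid n$.

The next computation is that of [S2]. We repeat it because we need the exact constants.

**Lemma 1.5.** *We have $G=A\sum_{n\ge1}n^{s-1}S(n)q^n$, where $A=(2\pi)^se^{-i\pi s/2}/\Gamma(s)$ and, for $n\equiv r\pmod8$,*
$$S(n)=\frac1u\cdot\frac{L(k,\bar\xi_n)}{L(2k,\bar\chi^2)}\prod_{\ell\nmid N}\beta_\ell(n).$$

*Proof.* Apply Lipschitz's formula $\sum_{j\in\mathbf Z}(z+j)^{-s}=A\sum_{n\ge1}n^{s-1}q^n$ to each class of $b$ modulo $d$. This gives the expansion, with
$$S(n)=\sum_{(d,N)=1}\frac{\bar\chi(d)\,g_d(n)}{d^{s}},\qquad g_d(n)=\varepsilon_d^{-1}\sum_{b\bmod d}\left(\frac bd\right)e\Bigl(\frac{nb}d\Bigr).$$

By [So, Lemma 2.3], $g_d(n)$ is multiplicative in $d$. By the same lemma, if $\alpha=v_\ell(n)$ and $\varphi$ is Euler's function, then
$$g_{\ell^j}(n)=\begin{cases}\varphi(\ell^j)& j\le\alpha,\ j\text{ even},\\ -\ell^\alpha& j=\alpha+1\text{ even},\\ \psi_n(\ell)\,\ell^{\alpha+1/2}& j=\alpha+1\text{ odd},\\ 0&\text{otherwise.}\end{cases}$$

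Write $t=t_\ell$ and $a=\lfloor\alpha/2\rfloor$. In the Euler factor of $S(n)$ at $\ell$, the terms with $j\le\alpha$ add up to $(1-t^2)P_{\ell,a}+\ell^at^{2a+2}$. The remaining term is $-\ell^at^{2a+2}$ if $\alpha$ is odd, and $\psi_n(\ell)\ell^at^{2a+1}$ if $\alpha$ is even. In both cases the Euler factor equals
$$\frac{1-t^2}{1-\psi_n(\ell)t}\,\beta_\ell(n).$$

It remains to restore the Euler factors of the two $L$-functions at the primes dividing $N$. At an odd prime dividing $m$, both $\chi^2$ and $\xi_n$ are ramified, so there is nothing to do. The prime $2$ contributes
$$\frac{1-\bar\zeta\,2^{-k}}{1-\bar\zeta^2\,2^{-2k}}=\frac1u.\qquad∎$$

### 1.3. Integrality

Let $\lambda=u\,L(1-2k,\chi^2)$, which is a unit by hypothesis. Define
$$f(z)=\frac\lambda8\sum_{j\bmod8}e\Bigl(-\frac{jr}8\Bigr)\,G\Bigl(z+\frac j8\Bigr)=\sum_{n\ge1}a(n)q^n.$$
So $f$ is the part of $\lambda G$ supported on the indices $n\equiv r\pmod 8$.

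The form $f$ is also a linear combination of the twists of $G$ by the four characters modulo $8$. These characters have trivial square. Hence $f$ is a modular form of weight $s$ on $\Gamma_0(M)$ with a character, where $M=64N$ (cf. [S1, Lemma 3.6]).

**Proposition 1.6.** *Every $a(n)$ is algebraic and integral. If $a(n)$ is a unit, then so is $L(1-k,\xi_n)$.*

*Proof.* We may assume $n\equiv r\pmod8$. Write $n=n_0v^2$ with $n_0$ squarefree, and let $c$ be the conductor of $\xi_n$.

Since $p\nmid m$, we have $c\sim n_0$, and the $p$-part of $\xi_n$ is trivial or quadratic. Hence the Gauss sum of $\bar\xi_n$ is $\sim\sqrt{n_0}$. The functional equations give
$$n_0^{k-1/2}L(k,\bar\xi_n)\sim\frac{\pi^k}{(k-1)!}\,L(1-k,\xi_n),\qquad L(2k,\bar\chi^2)\sim\frac{\pi^{2k}}{(2k-1)!}\,L(1-2k,\chi^2).$$
Moreover $\Gamma(s)=2^{1-2k}\sqrt\pi\,(2k-1)!/(k-1)!$, so that
$$A\sim\pi^k\,\frac{(k-1)!}{(2k-1)!}.$$
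The powers of $\pi$ and the factorials cancel in the formula of Lemma 1.5, leaving
$$a(n)\sim b(n)\,L(1-k,\xi_n),\qquad b(n)=v^{2k-1}\prod_{\ell\nmid N}\beta_\ell(n).$$

We check that both factors are integral. Since $\ell t_\ell^2=\bar\chi(\ell)^2\ell^{1-2k}$, the numbers $\ell^{a(2k-1)}P_{\ell,a}$ and $\ell^{a(2k-1)}t_\ell P_{\ell,a-1}$ are algebraic integers. So $b(n)$ is an algebraic integer.

The character $\chi^2$ is nontrivial and unramified at $p$. Hence the even character $\xi_n\omega^k$ is nontrivial, and its conductor is not divisible by $p^2$. By (1.1), and because $k\ge2$, the number $L(1-k,\xi_n)$ is integral. Both assertions follow. ∎

### 1.4. Values at the cusps

If $h$ is a modular form of weight $s$ and $x\in\mathbf Q$, put
$$c_x(h)=\lim_{y\to0^+}(iy)^s\,h(x+iy).$$

**Lemma 1.7.** *We have $c_0(f)=\lambda/8$. If $\ell\nmid N$ is prime, then $\sum_{b=1}^{\ell-1}c_{b/\ell}(f)=0$.*

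*Proof.* Let $x=b_0/d_0$ be in lowest terms, with $d_0\ge1$, and evaluate (1.3) at $z=x+iy$.

The terms with $dx+b\ne0$ contribute at most
$$\sum_{j\neq0}\sum_{d\ge1}\Bigl|\frac j{d_0}+idy\Bigr|^{-s}\ll y^{-1}\sum_{j\ne0}|j|^{1-s}\ll y^{-1},$$
which disappears in the limit. Among the terms with $dx+b=0$, only $(d,b)=(d_0,-b_0)$ can have a nonzero Jacobi symbol. Therefore
$$c_x(G)=\begin{cases}\bar\chi(d_0)\,\varepsilon_{d_0}\left(\frac{b_0}{d_0}\right)d_0^{-s}&\text{if }(d_0,N)=1,\\0&\text{otherwise.}\end{cases}$$

If $d_0$ is odd and $8\nmid j$, then $x+j/8$ has even denominator. So $c_x(f)=\frac\lambda8c_x(G)$ for odd $d_0$. The lemma follows, since $\sum_b\left(\frac b\ell\right)=0$. ∎

## 2. Non-vanishing modulo $\mathfrak p$

### 2.1. From a cusp to a Fourier coefficient

**Lemma 2.1.** *Let $h=\sum h(n)q^n$ be a holomorphic modular form of weight $s$ on $\Gamma_0(R)$ with a character, where $4\mid R$ and $p\nmid R$. Suppose that the $h(n)$ are algebraic and integral, and that $c_0(h)$ is a unit. Then $h(n)$ is a unit for some*
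$$n\le\frac s{12}\,[\mathrm{SL}_2(\mathbf Z):\Gamma_0(R)].$$

*Proof.* Let $\nu=4\varphi(R)$. Then $g=h^\nu$ has even weight $\nu s$ and trivial character on $\Gamma_0(R)$. Its coefficients lie in one number field, since this space of forms has a basis with rational coefficients. Its constant term at the cusp $0$ is $\pm c_0(h)^\nu$, which is a unit.

At a prime not dividing the level, the $q$-expansions of a form at the various cusps have the same valuation. This is the $q$-expansion principle ([Ka, §1.6], [DR, VII.3]). Hence $g\not\equiv0\pmod{\mathfrak p}$.

By Sturm's theorem [St], the reduction of $g$ vanishes at $q=0$ to order at most $\frac{\nu s}{12}[\mathrm{SL}_2(\mathbf Z):\Gamma_0(R)]$. This order is $\nu$ times that of the reduction of $h$. ∎

### 2.2. Auxiliary primes

Put
$$C=\frac s6\,[\mathrm{SL}_2(\mathbf Z):\Gamma_0(M)],\qquad Q=8pm\cdot\lfloor C\rfloor!\,.$$
The order of $\chi$ is divisible by $4$, and $p\nmid m$. So there is an integer $w$ prime to $Q$ with $\chi(w)=i$ and $w\equiv1\pmod p$.

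Let $\mathscr L$ be the set of primes $\ell>C$ with $\ell\equiv w^2\pmod Q$. It has positive density. Every $\ell\in\mathscr L$ satisfies
$$\ell\equiv1\pmod p,\qquad t_\ell\equiv-1\pmod{\mathfrak p},\qquad\left(\frac j\ell\right)=1\quad\text{for }1\le j\le C.\tag{2.2}$$
The last property follows from quadratic reciprocity, since $\ell\equiv1\pmod8$ and $\ell$ is a square modulo every odd prime $\le C$.

**Proposition 2.3.** *If $\ell\in\mathscr L$, there is an $n\le C\ell$, prime to $\ell$, such that $a(\ell n)$ is a unit.*

*Proof.* Let $\kappa=\ell^{2k-1}(1+\ell t_\ell^2-t_\ell)$. By (2.2), $\kappa$ is integral and $\kappa\equiv3\pmod{\mathfrak p}$. Consider
$$h=f|U_\ell-\kappa\,f|V_\ell=\sum_{n\ge1}a(\ell n)q^n-\kappa\sum_{n\ge1}a(n)q^{\ell n}.$$
The forms $f|U_\ell$ and $f|V_\ell$ have level $M\ell$ and the same character [S1, Propositions 1.3 and 1.5]. The coefficients of $h$ are integral by Proposition 1.6.

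We have $(f|U_\ell)(z)=\ell^{-1}\sum_{b=0}^{\ell-1}f\bigl(\frac{z+b}\ell\bigr)$ and $(f|V_\ell)(z)=f(\ell z)$. So Lemma 1.7 gives
$$c_0(f|U_\ell)=\ell^{s-1}\sum_{b=0}^{\ell-1}c_{b/\ell}(f)=\ell^{s-1}\frac\lambda8,\qquad c_0(f|V_\ell)=\ell^{-s}\frac\lambda8.$$
Thus
$$c_0(h)=\ell^{-s}\,(\ell^{2k}-\kappa)\,\frac\lambda8.$$
This is a unit, because $\ell^{2k}-\kappa\equiv-2\pmod{\mathfrak p}$. By Lemma 2.1, the coefficient $h(n)$ is a unit for some $n$ with $1\le n\le\frac C2(\ell+1)\le C\ell$.

Suppose that $n=\ell j$. Then $j\le C<\ell$, and $\psi_j(\ell)=1$ by (2.2). Hence
$$\beta_\ell(j)=1,\qquad\beta_\ell(\ell^2j)=1+\ell t_\ell^2-t_\ell.$$
The other factors of $S$ in Lemma 1.5 are the same for $j$ and $\ell^2j$, and $\ell^2j\equiv j\pmod8$. So $a(\ell^2j)=\kappa\,a(j)$, which means $h(n)=0$. This is a contradiction.

Therefore $\ell\nmid n$, and $h(n)=a(\ell n)$. ∎

### 2.3. Proof of Theorem 0.3

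Let $Y=\sqrt{X/4C}$. For $\ell\in\mathscr L\cap[Y/2,Y]$, choose $n$ as in Proposition 2.3, and let $D_\ell$ be the discriminant of $\mathbf Q(\sqrt{\ell n})$. Then $\ell\mid D_\ell$ and $D_\ell\le4C\ell^2\le X$. By Proposition 1.6, $L(1-k,\chi\psi_{D_\ell})$ is a unit.

For large $X$, a positive integer $\le X$ has at most two prime factors $\ge Y/2$. So each discriminant arises from at most two primes $\ell$. There are $\gg Y/\log Y$ such primes, which proves the theorem. ∎

## 3. Application to cyclic quartic fields

### 3.1. A criterion for $p$-rationality

The following criterion is well known.

**Lemma 3.1.** *Let $K$ be a real abelian field of degree prime to $p$. Then $K$ is $p$-rational if and only if $L_p(1,\xi)$ is a unit for every nontrivial character $\xi$ of $K$. In that case every layer of the cyclotomic $\mathbf Z_p$-extension $K_\infty/K$ is $p$-rational and has class number prime to $p$.*

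*Proof.* Let $\mathcal G$ be the Galois group of the maximal pro-$p$ extension of $K$ unramified outside $p$. Leopoldt's conjecture holds for $K$ by Brumer's theorem. So $\mathcal G^{\rm ab}\simeq\mathbf Z_p\times T$ with $T$ finite, and $\mathcal G$ is free if and only if $T=0$.

Coates's formula [Co, Appendix 1] and the $p$-adic class number formula [Wa, Theorem 5.24] give, up to $p$-adic units,
$$|T|\ =\ p\,\frac{h_K\,R_{p}(K)}{\sqrt{\Delta_K}}\prod_{v\mid p}\bigl(1-\mathrm Nv^{-1}\bigr)\ =\ \prod_{\xi\ne1}L_p(1,\xi).$$
Each factor on the right is integral (§1.1), which proves the criterion.

If $T=0$, then $\mathcal G\simeq\mathbf Z_p$. So $K_\infty$ is the maximal pro-$p$ extension unramified outside $p$ of each of its layers, and the layers are $p$-rational. The extension $K_\infty/K$ is totally ramified above $p$, because $p\nmid[K:\mathbf Q]$. Hence no layer has a nontrivial unramified abelian $p$-extension. ∎

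### 3.2. Proof of Theorem 0.1

Let $\psi_F$ be the character of $F$. By hypothesis, $\psi_F=\chi^2$ for some quartic character $\chi$.

Since $p\equiv3\pmod4$, the $p$-part of $\chi$ is trivial or quadratic. We may remove it without changing $\chi^2$. Multiplying by $\left(\frac{-4}\cdot\right)$ if necessary, we may also assume that $\chi$ is even.

Take $k=p-1$. By (1.1),
$$L(1-2k,\psi_F)\equiv L_p(1-2k,\psi_F)\equiv L_p(1,\psi_F)\pmod{\mathfrak p},$$
and this is a unit by Lemma 3.1. So Theorem 0.3 applies.

Let $D$ be one of the discriminants it provides, and let $\xi=\chi\psi_D$. This is an even quartic character with $\xi^2=\psi_F$. It cuts out a real cyclic quartic field $K\supset F$, whose nontrivial characters are $\xi$, $\psi_F$ and $\bar\xi$.

The number $L(1-k,\xi)$ is a unit and lies in $\mathbf Q(i)$, where $p$ is inert. So its complex conjugate $L(1-k,\bar\xi)$ is also a unit. By (1.1), both $L_p(1,\xi)$ and $L_p(1,\bar\xi)$ are units. Thus $K$ is $p$-rational by Lemma 3.1.

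The conductor of $K$ is at most $D$ times that of $\chi$, and each $K$ arises from at most two values of $D$. The lower bound follows. ∎

### 3.3. Proof of Theorem 0.2

For part (i) we need one field $F$ to which Theorem 0.1 applies. We use a field with an explicit unit and a small class number, as in [BM].

**Lemma 3.2.** *The field $F=\mathbf Q(\sqrt{p^2+4})$ is $p$-rational and lies in a cyclic quartic field.*

*Proof.* The integer $p^2+4$ is congruent to $5$ modulo $8$, so it is not a square. Its prime factors are all $\equiv1\pmod4$. Hence the discriminant $\Delta$ of $F$ is a product of distinct primes $\equiv1\pmod4$, and $\Delta\le p^2+4$. The product of one quartic character modulo each of these primes has square $\psi_F$. This proves the second assertion.

The prime $p$ splits in $F$. Embed $F$ in $\mathbf Q_p$ so that $\sqrt{p^2+4}\equiv2\pmod{p^2}$. Then
$$\epsilon=\tfrac12\bigl(p+\sqrt{p^2+4}\bigr)\in\mathcal O_F^\times$$
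is congruent to $1+p/2$ modulo $p^2$, so $v_p(\log_p\epsilon)=1$. Let $\epsilon_0$ be the fundamental unit. Then $\log_p\epsilon$ is an integer multiple of $\log_p\epsilon_0$, which lies in $p\mathbf Z_p$. Hence $v_p(\log_p\epsilon_0)=1$.

Every real quadratic field satisfies $h_F\le\sqrt\Delta/2$ [Le], so $h_F<p$. Therefore
$$L_p(1,\psi_F)=\Bigl(1-\frac1p\Bigr)\frac{2h_F\log_p\epsilon_0}{\sqrt\Delta}$$
is a unit, and Lemma 3.1 applies. ∎

Part (i) now follows from Theorem 0.1 and Lemmas 3.1 and 3.2. The $a$-th layer of $K_\infty/K$ is cyclic of degree $4p^a$ over $\mathbf Q$, and it determines $K$.

For part (ii), let $\chi$ be an odd quartic character of conductor $16$. Then $\chi^2=\psi_2$ is the character of $\mathbf Q(\sqrt2)$. Take $k=p$. Applying (1.1) to $\psi_2\omega^2$ gives
$$L(1-2p,\psi_2)\equiv L(-1,\psi_2)=-1\pmod{\mathfrak p}.$$
So Theorem 0.3 applies.

Let $D$ be one of the discriminants it provides, and let $\xi=\chi\psi_D$. This character cuts out an imaginary cyclic quartic field $K$ with real quadratic subfield $\mathbf Q(\sqrt2)$. Applying (1.1) to $\xi\omega$ gives
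$$\bigl(1-\xi(p)\bigr)L(0,\xi)=L_p(0,\xi\omega)\equiv L_p(1-p,\xi\omega)\equiv L(1-p,\xi)\pmod{\mathfrak p},$$
so the left-hand side is a unit. The factor $1-\xi(p)$ belongs to $\{0,1,2,1\pm i\}$ and is nonzero, so it is a unit. Hence $L(0,\xi)$ is a unit. So is $L(0,\bar\xi)$, because $p$ is inert in $\mathbf Q(i)$.

The field $\mathbf Q(\sqrt2)$ has class number one, and the only roots of unity in $K$ are $\pm1$. By the relative class number formula [Wa, Theorem 4.17], $h_K$ equals $L(0,\xi)L(0,\bar\xi)$ up to a power of $2$. Thus $p\nmid h_K$. The fields are counted as in §3.2. ∎

## References

[BM] Y. Benmerieme, A. Movahhedi, *Multi-quadratic $p$-rational number fields*, arXiv:2007.04864.

[BR] R. Barbulescu, J. Ray, *Numerical verification of the Cohen–Lenstra–Martinet heuristics and of Greenberg's $p$-rationality conjecture*, arXiv:1706.04847.

[Br] J. H. Bruinier, *Nonvanishing modulo $\ell$ of Fourier coefficients of half-integral weight modular forms*, Duke Math. J. 98 (1999).

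[By] D. Byeon, *Indivisibility of class numbers and Iwasawa $\lambda$-invariants of real quadratic fields*, Compositio Math. 126 (2001).

[Ch] H. Cohen, *Sums involving the values at negative integers of $L$-functions of quadratic characters*, Math. Ann. 217 (1975).

[Co] J. Coates, *$p$-adic $L$-functions and Iwasawa's theory*, in Algebraic Number Fields, Academic Press, 1977.

[DR] P. Deligne, M. Rapoport, *Les schémas de modules de courbes elliptiques*, Lecture Notes in Math. 349, 1973.

[Gr] R. Greenberg, *Galois representations with open image*, Ann. Math. Québec 40 (2016).

[Ha] P. Hartung, *Proof of the existence of infinitely many imaginary quadratic fields whose class number is not divisible by 3*, J. Number Theory 6 (1974).

[Ka] N. Katz, *$p$-adic properties of modular schemes and modular forms*, Lecture Notes in Math. 350, 1973.

[KO] W. Kohnen, K. Ono, *Indivisibility of class numbers of imaginary quadratic fields and orders of Tate–Shafarevich groups of elliptic curves with complex multiplication*, Invent. Math. 135 (1999).

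[Ko] J. Koperecz, *Triquadratic $p$-rational fields*, arXiv:2103.15648.

[Le] M. Le, *Upper bounds for class numbers of real quadratic fields*, Acta Arith. 68 (1994).

[Na] H. Naito, *Indivisibility of class numbers of totally imaginary quadratic extensions and their Iwasawa invariants*, J. Math. Soc. Japan 43 (1991).

[On] K. Ono, *Indivisibility of class numbers of real quadratic fields*, Compositio Math. 119 (1999).

[S1] G. Shimura, *On modular forms of half integral weight*, Ann. of Math. 97 (1973).

[S2] G. Shimura, *On the holomorphy of certain Dirichlet series*, Proc. London Math. Soc. 31 (1975).

[So] K. Soundararajan, *Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$*, Ann. of Math. 152 (2000).

[St] J. Sturm, *On the congruence of modular forms*, Lecture Notes in Math. 1240, 1987.

[Wa] L. Washington, *Introduction to Cyclotomic Fields*, 2nd ed., Springer, 1997.
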